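\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\check{\mathcal C}}
\newcommand{\sHom}{\mathcal H\!om}
\newcommand{\sExt}{\mathcal E\!xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
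\DeclareMathOperator{\length}{length}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.2em}
\title{On the Frobenius decomposition of toroidal triples and the exact range of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We decompose the logarithmic de Rham complex of a toroidal triple of dimension $n$ in characteristic $p>n$, with Weil divisor twists, when the variety is Frobenius split or the triple lifts equisingularly modulo $p^2$. Hodge--de Rham degeneration and positive Kawamata--Viehweg vanishing follow. For such triples, and for all projective toroidal triples in characteristic zero, we determine the exact range of negative vanishing, with boundary coefficients anywhere in $[0,1]$. The range is $i+q<n-\delta$, where $\delta$ is computed by finite complexes on the toric charts. For isolated singularities, we compute the dimension of every group with $i+q<n$.
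\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a normal variety of dimension $n$ over an algebraically closed field $k$. Let $B$ and $C$ be reduced divisors without common components, and put $D=B+C$. Write $j\colon U\hookrightarrow X$ for the complement of the singular loci of $X$ and $D$. For a Weil divisor $M$, set
\[
 \Omega^i(M)=j_*\bigl(\Omega^i_U(\log D)\otimes\cO_U(M)\bigr),
 \qquad
 \Omega^i_{(X,!B,*C)}(L)=\Omega^i(L-B).
\]
Following Wei~\cite{Wei24}, we call $(X,!B,*C)$ a \emph{toroidal triple} if every point $x$ has a \emph{toric chart}. This is a pair of \'etale maps $(X,x)\leftarrow(V,v)\to(T,t)$, where $T$ is an affine toric variety and $t$ is on its closed orbit, under which $B$ and $C$ correspond to invariant divisors. The sheaves $\Omega^i_{(X,!B,*C)}=\Omega^i(-B)$ are then Danilov's logarithmic forms~\cite{Dan78}.

Given a Weil divisor $L$ and rational coefficients $\mathbf b,\mathbf c$ in $[0,1]$, put
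\[
 \Delta=L-\mathbf bB+\mathbf cC.
\]
Over $\C$, the following is known.

\begin{theorem}[{\cite[Theorems~1.4 and~1.5]{Wei24}}]\label{thm:wei}
Let $(X,!B,*C)$ be a proper complex toroidal triple. The Hodge--de Rham spectral sequence of $\Omega^\bullet_{(X,!B,*C)}$ degenerates at $E_1$. The group $H^q(X,\Omega^i_{(X,!B,*C)}(L))$ is zero in each of the following cases.
\begin{enumerate}
\item $\Delta$ is ample and $i+q>n$.
\item $-\Delta$ is ample, $i+q<n$, all coefficients lie in $(0,1)$, and $\C_{U_L}[n]$ is perverse, where $U_L$ is the Cartier locus of $L$ in $X\setminus D$.
\end{enumerate}
\end{theorem}

Without a local hypothesis, the second statement is false~\cite[Example~5.5]{Wei24}. We address two questions. What is the exact range of negative vanishing on a toroidal triple? How much of Theorem~\ref{thm:wei} holds in positive characteristic, where its proof by mixed Hodge modules is unavailable? Our answer to the second question is the tool for the first.

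\begin{definition}\label{def:admissible}
Suppose that $k$ has characteristic $p>0$. An \emph{equisingular lifting} of a toroidal triple is a flat lifting of $(X,D)$ to $W_2(k)$ that is \'etale locally isomorphic to a toric pair over $W_2(k)$. A toroidal triple is \emph{admissible} if it has an equisingular lifting, or if $X$ is Frobenius split. The splitting need not be compatible with $D$.
\end{definition}

Write $F$ for the absolute Frobenius of $X$. If $E$ is supported on $D$, then exterior differentiation of rational forms makes $\Omega^\bullet(pM+E)$ a complex, with $i$-forms in degree $i$.

\begin{theorem}\label{thm:decomposition}
Let $(X,!B,*C)$ be an admissible toroidal triple in characteristic $p$. For every Weil divisor $M$ and every integral divisor $0\leq E\leq(p-1)D$, there is an isomorphism in the derived category of $\cO_X$-modules
\[
 \bigoplus_{i<p}\Omega^i(M)[-i]\simeq\tau_{<p}F_*\Omega^\bullet(pM+E).
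\]
If $X$ is proper and $p>n$, the Hodge--de Rham spectral sequence of $\Omega^\bullet_{(X,!B,*C)}$ degenerates at $E_1$.
\end{theorem}

The divisor $M$ need not be $\Q$-Cartier. Proposition~\ref{prop:summand} gives degeneration for a larger class of normal pairs, with a local splitting of the Cartier operator in place of toric charts.

We turn to vanishing. Put $M=L-B$ and $\Theta=(\mathbf1-\mathbf b)B+\mathbf cC$, so that $\Delta=M+\Theta$. Suppose that $\Delta$ is Cartier near a point $x$, and take a toric chart at $x$ with cone $\sigma$. Let $N_\sigma$ be the lattice in the span of $\sigma$, and let $v_\rho$ be the primitive generator of a ray $\rho$. A ray is \emph{marked} if it corresponds to a branch of $D$. Since $\Delta$ is integral near $x$, the coefficient $\theta_\rho$ of $\Theta$ on a marked ray is $0$ or $1$. For a face $\eta$ of $\sigma$, define
\[
 W^i_\eta=
 \begin{cases}
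 0,&\text{if $\eta$ has a marked ray with $\theta_\rho=1$},\\
 \bigwedge^i\{u\in\Hom(N_\sigma,k):u(v_\rho)=0\text{ for all unmarked rays $\rho$ of }\eta\},&\text{otherwise}.
 \end{cases}
\]
Let $\tau_1,\ldots,\tau_l$ be the facets of $\sigma$. Put $\tau_I=\bigcap_{s\in I}\tau_s$ and $\tau_\varnothing=\sigma$. Alternating sums of inclusions give a complex of finite-dimensional vector spaces
\begin{equation}\label{eq:rows}
 R^a_{\sigma,i}=\bigoplus_{|I|=a}W^i_{\tau_I}.
\end{equation}
For $k=\C$, these are the complexes in Wei's test for perversity~\cite[\S6.3]{Wei24}.

\begin{definition}\label{def:defect}
The \emph{defect} $\delta$ is the largest value of $\dim\sigma-a-i$ for which $H^a(R^\bullet_{\sigma,i})\ne0$. The maximum is over all toric charts at all points where $\Delta$ is Cartier. The zero cone gives $\delta\geq0$.
\end{definition}

\begin{theorem}\label{thm:vanishing}
Let $(X,!B,*C)$ be a projective toroidal triple of dimension $n$. Assume that $k$ has characteristic zero, or that it has characteristic $p>n$ and the triple is admissible. Suppose that $\Delta=L-\mathbf bB+\mathbf cC$ is $\Q$-Cartier, with all coefficients in $[0,1]$.
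\begin{enumerate}
\item If $\Delta$ is ample, then $H^q(X,\Omega^i_{(X,!B,*C)}(L))=0$ for $i+q>n$.
\item If $-\Delta$ is ample and its Cartier index $m$ is invertible in $k$, then
\[
 H^q\bigl(X,\Omega^i_{(X,!B,*C)}(L)\bigr)=0\qquad\text{for }i+q<n-\delta.
\]
\item The range in \textup{(2)} is sharp for every such triple and divisor. For each sufficiently large multiple $a$ of $m$, the divisor $L+a\Delta$ satisfies the hypotheses of \textup{(2)} with the same coefficients and defect, and
\[
 \bigoplus_{i+q=n-\delta}H^q\bigl(X,\Omega^i_{(X,!B,*C)}(L+a\Delta)\bigr)\ne0.
\]
\end{enumerate}
\end{theorem}

When the singularities are isolated, we can measure the failure of vanishing for $L$ itself.

\begin{theorem}\label{thm:formula}
In the situation of Theorem~\textup{\ref{thm:vanishing}(2)}, let $Z$ be the locus where $X$ is singular or $D$ does not have normal crossings. Suppose that $Z$ is finite. Choose a chart with cone $\sigma_x$ at each $x\in Z$. For $i+q<n$,
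\[
 \dim H^q\bigl(X,\Omega^i_{(X,!B,*C)}(L)\bigr)
 =\sum_{\substack{x\in Z\\ \Delta\text{ Cartier at }x}}\dim H^q(R^\bullet_{\sigma_x,i}).
\]
\end{theorem}

Corollary~\ref{cor:perverse} deduces that the perversity hypothesis in Theorem~\ref{thm:wei} is necessary if vanishing is to persist under further negative twists. Example~\ref{ex:endpoint} shows that this hypothesis no longer suffices at the endpoints of $[0,1]$. Example~\ref{ex:prime} shows that the defect depends on the characteristic, even for a weighted projective space.

For smooth pairs, Theorem~\ref{thm:decomposition} is due to Deligne and Illusie~\cite{DI87}, and the twist by $E$ is due to Hara~\cite{Har98}. Our proof uses their cocycle, and we derive vanishing by Raynaud's iteration. Frobenius methods for toric varieties were developed in~\cite{BTLM97,Bli01,Fuj07}. Ogus studied de Rham--Witt complexes of toroidal schemes~\cite{Ogu}. Felten, Filip, and Ruddat proved the case $B=0$ of complex degeneration by reduction modulo $p$~\cite{FFR21}. For $k=\C$, $D=0$, and $L$ Cartier, the range in Theorem~\ref{thm:vanishing}(2) follows from the dual Nakano theorem for Du Bois complexes~\cite{PS25}. In that case, Proposition~\ref{prop:defect} is an instance of the criterion of Musta\c t\u a and Popa~\cite{MP22}, studied for toric varieties in~\cite{KV25}.

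The contribution of this paper is the decomposition for toroidal triples with Weil twists, and the exact local description of negative vanishing for all boundary coefficients. It completes Theorem~\ref{thm:wei} by adapting established methods, and it does not give a general theory for singular pairs. In particular, we do not know whether Petrov's decomposition in all degrees for smooth Frobenius split varieties~\cite{Pet25} extends to toroidal varieties with $p\leq n$.

Section~\ref{sec:prelim} describes the twisted forms on a chart and proves their Cartier isomorphism. Section~\ref{sec:decomposition} constructs the decomposition. In Section~\ref{sec:defect}, we express the defect through local duality. Section~\ref{sec:vanishing} proves the vanishing theorems and gives the examples.

\section{Preliminaries}\label{sec:prelim}

For a lattice $N$, write $N^\vee$ for its dual and $x^u$ for the character of $u\in N^\vee$. The affine toric variety of a cone $\sigma$ is a product $U_\sigma\simeq S_\sigma\times O(\sigma)$. Here $O(\sigma)$ is the closed orbit, and the slice $S_\sigma$ has lattice $N_\sigma$ and a unique fixed point $x_\sigma$. Toric varieties are Cohen--Macaulay and their orbit closures are normal. Thus a toroidal variety is Cohen--Macaulay, with dualizing sheaf $\omega_X=\Omega^n(-D)$.

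\subsection{Twisted logarithmic forms}

The complement of $U$ has codimension at least two, so $\Omega^i(M)$ is coherent and reflexive. Its formation commutes with \'etale pullback.

In a toric chart, each invariant prime divisor is normal and passes through $t$. After shrinking $V$, we may therefore assume that its inverse image is irreducible. Every divisor supported on $D$ then corresponds on $V$ to an invariant divisor on $T$. The image of $V$ is open and contains $t$, so it meets every orbit.

Let $M=\sum a_\rho D_\rho$ be invariant on $T$. Identify invariant $i$-forms on the torus with $\bigwedge^iN_k^\vee$, where $N_k^\vee=N^\vee\otimes k$. Sections of a reflexive sheaf are detected in codimension one. For a face $\eta$, the weight-$u$ part of the sections is consequently
\begin{equation}\label{eq:weights}
 \Gamma(U_\eta,\Omega^i(M))_u=x^u\bigcap_{\rho\in\eta(1)}W^i_\rho(u),
\end{equation}
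where, with $o_\rho=\langle u,v_\rho\rangle+a_\rho$,
\[
 W^i_\rho(u)=
 \begin{cases}
 \bigwedge^iN_k^\vee,&o_\rho>0,\text{ or }o_\rho=0\text{ and $\rho$ is marked},\\
 \bigwedge^iv_\rho^\perp,&o_\rho=0\text{ and $\rho$ is unmarked},\\
 0,&o_\rho<0.
 \end{cases}
\]
The annihilator $v_\rho^\perp$ is taken in $N^\vee_k$. It is a hyperplane in every characteristic, because $v_\rho$ is primitive.

\begin{lemma}\label{lem:invariant}
Let $\Theta$ be a $\Q$-divisor supported on $D$, and suppose that $m(M+\Theta)$ is Cartier for an integer $m$ invertible in $k$. After replacing $V$ in a given chart by an \'etale neighborhood of $v$, the divisor $M|_V$ is linearly equivalent to the pullback of an invariant Weil divisor $M_T$. If $\Theta_T$ corresponds to $\Theta$, we can arrange that
\[
 M_T+\Theta_T=-\sum_\rho\langle u_0,v_\rho\rangle D_\rho
 \qquad\text{for some }u_0\in\tfrac1mN^\vee.
\]
\end{lemma}

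\begin{proof}
Let $S$ be the strict localization of $V$ at $v$, and let $S^\circ\subset S$ be the inverse image of the torus. Write $m(M+\Theta)=\dv(g)$ on $S$. On the regular scheme $S^\circ$, we have $mM=\dv(g)$. This defines a class in $H^1_{\mathrm{et}}(S^\circ,\mu_m)$ whose image in $k(S)^*/k(S)^{*m}$ is the class of $g$.

By the logarithmic purity theorem of Fujiwara and Kato~\cite[\S7]{Ill02}, the group $H^1_{\mathrm{et}}(S^\circ,\mu_m)$ is generated by the Kummer classes of characters. Hence $g=x^wh^m$ for some $w\in N^\vee$ and $h\in k(S)^*$. It follows that $M-\dv(h)=\frac1m\dv(x^w)-\Theta$. Take $u_0=-w/m$, and descend $h$ and this equality to an \'etale neighborhood.
\end{proof}

\subsection{The Cartier isomorphism}

Suppose that $k$ has characteristic $p>0$, and let $0\leq E\leq(p-1)D$. On $U$, the inclusion $\Omega_U^\bullet(\log D)\subset\Omega_U^\bullet(\log D)(E)$ is a quasi-isomorphism~\cite[Lemma~3.3]{Har98}. The logarithmic Cartier isomorphism and the projection formula therefore give
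\begin{equation}\label{eq:cartier}
 \mathsf C^{-1}\colon\Omega^i(M)|_U\xrightarrow{\ \sim\ }\cH^i\bigl(F_*\Omega^\bullet(pM+E)\bigr)|_U.
\end{equation}
The functor $j_*$ is not exact, so an argument is needed to extend~\eqref{eq:cartier} to $X$. The next lemma does this. Its untwisted toric case is Blickle's theorem~\cite{Bli01}.

\begin{lemma}\label{lem:cartier}
On a toroidal triple, \eqref{eq:cartier} extends to an isomorphism $\Omega^i(M)\simeq\cH^i(F_*\Omega^\bullet(pM+E))$ on $X$, for every Weil divisor $M$.
\end{lemma}

\begin{proof}
Frobenius direct image commutes with \'etale pullback, so we work on a chart. On $T$, the divisor $E$ is invariant. Grouping the weights by their classes modulo $p$ gives a decomposition into complexes of $\cO_T$-modules
\[
 F_*\Omega^\bullet(E)=\bigoplus_{\bar u\in N^\vee/pN^\vee}K_{\bar u}.
\]
For an invariant form $\alpha$, we have $d(x^u\alpha)=x^u\,u\wedge\alpha$. Thus $K_0$ has zero differential.

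If $\bar u\ne0$, choose $w\in N$ with $\langle\bar u,w\rangle\ne0$ in $\mathbb F_p$. The invariant vector field of $w$ is regular on $T$. Contraction $\iota_w$ is therefore an $\cO_T$-linear operator on $K_{\bar u}$, and $d\iota_w+\iota_wd=\langle\bar u,w\rangle$. Hence $K_{\bar u}$ is contractible.

So $F_*\Omega^\bullet(E)$ is the direct sum of a complex with zero differential and a contractible complex. Every additive functor preserves this property, and commutes with the cohomology of such a complex. Apply pullback to $V\times_XU$, tensor product with $\cO(M)$, and $j_*$. The result is $F_*\Omega^\bullet(pM+E)|_V$, and its cohomology sheaves are the direct images of those in~\eqref{eq:cartier}.
\end{proof}

\section{Decomposition of the logarithmic complex}\label{sec:decomposition}

In this section, $k$ has characteristic $p>0$. We construct the Deligne--Illusie cocycle on $U$ using an open cover that comes from $X$. Its members are usually not affine. This choice allows us to apply $j_*$ term by term.

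\subsection{Cartier data}

Let $\mathcal Z^1\subset F_*\Omega^1_U(\log D)$ be the sheaf of closed forms, and put $\mathcal B^1=d(F_*\cO_U)$. There is an exact sequence of $\cO_U$-modules
\begin{equation}\label{eq:sequence}
 0\longrightarrow\mathcal B^1\longrightarrow\mathcal Z^1\xrightarrow{\ \mathsf C\ }\Omega^1_U(\log D)\longrightarrow0.
\end{equation}

\begin{definition}\label{def:datum}
A \emph{Cartier datum} on a normal pair $(X,D)$ consists of a finite affine cover $\{V_\alpha\}$ of $X$, sections $\zeta_\alpha$ of $\mathsf C$ over $U_\alpha=U\cap V_\alpha$, and $\cO_U$-linear maps $h_{\alpha\beta}\colon\Omega^1_U(\log D)\to F_*\cO_U$ over $U_\alpha\cap U_\beta$, such that
\[
 dh_{\alpha\beta}=\zeta_\beta-\zeta_\alpha,\qquad h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma}.
\]
\end{definition}

\begin{lemma}\label{lem:datum}
A Cartier datum exists in each of the following cases.
\begin{enumerate}
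\item $X$ is Frobenius split, and there is an \'etale cover $V\to X$ such that~\eqref{eq:sequence} splits on $V\times_XU$.
\item $(X,!B,*C)$ is an admissible toroidal triple.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite affine cover $\{V_\alpha\}$. For a coherent sheaf $\mathcal G$ on $U$, we have $H^1(U_\alpha,\mathcal G)=\Gamma(V_\alpha,R^1j_*\mathcal G)$. By flat base change, a class in this group is zero if it becomes zero over an \'etale cover of $V_\alpha$.

In case (1), apply this to the extension class of~\eqref{eq:sequence}, with $\mathcal G=\sHom(\Omega^1_U(\log D),\mathcal B^1)$. We obtain sections $\zeta_\alpha$. The kernel of a Frobenius splitting maps isomorphically onto $\mathcal B^1$ under $d$. Let $s\colon\mathcal B^1\to F_*\cO_U$ be the inverse, and put $h_{\alpha\beta}=s\circ(\zeta_\beta-\zeta_\alpha)$.

In case (2), the summand $K_0$ in the proof of Lemma~\ref{lem:cartier}, taken for $E=0$, splits~\eqref{eq:sequence} on each chart. Thus (1) applies if $X$ is Frobenius split.

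Suppose instead that an equisingular lifting is given. Over $U$, the liftings of Frobenius compatible with the lifted divisor form a torsor under $\mathcal G=\sHom(\Omega^1_U(\log D),F_*\cO_U)$; see~\cite[\S4.2]{DI87} and~\cite[\S\S9--10]{EV92}. A toric pair over $W_2(k)$ has the lifting $x^u\mapsto x^{pu}$, which extends uniquely to any scheme \'etale over it. The torsor is therefore trivial over an \'etale cover of $X$, and hence over each $U_\alpha$. Choose a lifting $\widetilde F_\alpha$ there. Then $\zeta_\alpha=p^{-1}\widetilde F_\alpha^*$ and the differences $h_{\alpha\beta}$ of these sections of the torsor form a Cartier datum.
\end{proof}

\subsection{The decomposition}

Fix a Cartier datum. For a complex of sheaves $K$ on $X$, let $\cC(K)$ be the total sheaf \v Cech complex for $\{V_\alpha\}$. On $U$, use the same notation for the cover $\{U_\alpha\}$. The map $K\to\cC(K)$ is a quasi-isomorphism, and $j_*\cC(K)=\cC(j_*K)$ for a complex $K$ on $U$.

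As in~\cite[proof of Theorem~2.1]{DI87}, the datum defines a morphism of complexes
\[
 \varphi^1\colon\Omega^1_U(\log D)[-1]\longrightarrow\cC\bigl(F_*\Omega^\bullet_U(\log D)\bigr).
\]
For $i<p$, compose the $i$th cup power of $\varphi^1$ with the antisymmetrizing section of $(\Omega^1_U(\log D))^{\otimes i}\to\Omega^i_U(\log D)$. The resulting morphism $\varphi^i$ induces $\mathsf C^{-1}$ on $\cH^i$. Include the target in its twist by $E$, tensor with $\cO_U(M)$, and apply $j_*$. This gives a morphism of complexes on $X$
\begin{equation}\label{eq:phi}
 \varphi_{M,E}\colon\bigoplus_{i<p}\Omega^i(M)[-i]\longrightarrow\cC\bigl(F_*\Omega^\bullet(pM+E)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Lemma~\ref{lem:datum} supplies the morphism~\eqref{eq:phi}. For $i<p$, its map on $\cH^i$ is an isomorphism over $U$. By Lemma~\ref{lem:cartier}, the source and target of that map are reflexive. It is therefore an isomorphism on $X$, which proves the decomposition.

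Now assume that $X$ is proper and $p>n$. Take $M=-B$ and $E=(p-1)B$, so that $pM+E=-B$. Since $k$ is perfect, the decomposition gives
\[
 \sum_{i+q=r}\dim H^q(X,\Omega^i(-B))=\dim\mathbb H^r(X,\Omega^\bullet(-B))
\]
for every $r$. This is equivalent to degeneration.
\end{proof}

For the numerical consequences, a direct summand is enough. We obtain one without toric charts by a \v Cech form of the duality argument in~\cite{BTLM97}.

\begin{proposition}\label{prop:summand}
Let $(X,D)$ be any normal pair with a Cartier datum, and assume that $p>n$. Then $\bigoplus_i\Omega^i(M)[-i]$ is a direct summand of $F_*\Omega^\bullet(pM+E)$ in the derived category. If $X$ is proper, the Hodge--de Rham spectral sequence of $\Omega^\bullet(-B)$ degenerates at $E_1$.
\end{proposition}

\begin{proof}
Put $M'=-M-D$ and $E'=(p-1)D-E$, so that $(pM+E)+(pM'+E')=-D$. Write
\[
 H=\bigoplus_i\Omega^i(M)[-i],\qquad K=F_*\Omega^\bullet(pM+E),
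\]
and define $H',K'$ in the same way from $M',E'$. The Cartier trace $F_*\omega_X\to\omega_X$ kills exact forms. Wedge product followed by this trace is therefore a morphism of complexes $K\otimes K'\to\omega_X[-n]$. Together with the \v Cech cup product and $\varphi_{M',E'}$, it gives $\cC(K)\otimes H'\to\cC(\omega_X[-n])$. Its adjoint is a morphism
\[
 \psi\colon\cC(K)\longrightarrow\sHom\bigl(H',\cC(\omega_X[-n])\bigr)\simeq\cC(H).
\]
The last identification uses $\sHom(\Omega^{n-i}(M'),\omega_X)\simeq\Omega^i(M)$, which holds by reflexivity.

Since $\mathsf C^{-1}$ is multiplicative, $\psi\circ\varphi_{M,E}$ acts by $\pm1$ on each cohomology sheaf over $U$. These sheaves are reflexive, so the composite is a quasi-isomorphism on $X$. This proves the first assertion.

For $M=-B$ and $E=(p-1)B$, it follows that the dimension of the $E_1$ page in each total degree is at most that of the abutment. The reverse inequality always holds, so the spectral sequence degenerates.
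\end{proof}

\subsection{Iteration}

Assume that the triple is admissible and $p>n$. For a closed set $Z\subseteq X$, put
\[
 h^r_Z(M)=\sum_{i+q=r}\dim H^q_Z(X,\Omega^i(M)),\qquad h^r(M)=h^r_X(M).
\]
These numbers may be infinite. Theorem~\ref{thm:decomposition} and the filtration by form degree give
\begin{equation}\label{eq:monotone}
 h^r_Z(M)=\dim\mathbb H^r_Z\bigl(X,\Omega^\bullet(pM+E)\bigr)\leq h^r_Z(pM+E).
\end{equation}
Let $0\leq\Theta\leq D$ be rational, put $\Delta=M+\Theta$, and fix $e>0$. The coefficients of $\lfloor(p^e-1)\Theta\rfloor$ lie between $0$ and $p^e-1$. Their digits in base $p$ give divisors $0\leq E_s\leq(p-1)D$ with $\lfloor(p^e-1)\Theta\rfloor=\sum_{s=1}^ep^{e-s}E_s$. We obtain a chain
\begin{equation}\label{eq:chain}
 M_0=M,\qquad M_s=pM_{s-1}+E_s,\qquad M_e=M+\lfloor(p^e-1)\Delta\rfloor.
\end{equation}
By~\eqref{eq:monotone}, the numbers $h^r_Z(M_s)$ do not decrease along this chain.

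\section{The defect and local duality}\label{sec:defect}

In this section, the characteristic is arbitrary. Assume that $0\leq\Theta\leq D$, and that $\Delta=M+\Theta$ has Cartier index $m$ invertible in $k$. For $c\in\Z$, define the coherent sheaf
\[
 \cE^c(M)=\bigoplus_i\sExt^{i+c}_{\cO_X}\bigl(\Omega^i(M),\omega_X\bigr).
\]
We first show that on a slice, finite-dimensional local cohomology occurs in only one weight.

\begin{lemma}\label{lem:weight}
On $S_\sigma$, let $M$ be invariant, and suppose that $M+\Theta=-\sum\langle u_0,v_\rho\rangle D_\rho$ with $mu_0\in N_\sigma^\vee$.
\begin{enumerate}
\item If $u_0\in N_\sigma^\vee$, the weight-$u_0$ part of $H^q_{x_\sigma}(\Omega^i(M))$ is $H^q(R^\bullet_{\sigma,i})$.
\item If $H^q_{x_\sigma}(\Omega^i(M))$ is finite-dimensional, its weight-$u$ part is zero for every $u\ne u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The facet charts form an affine cover of $S_\sigma\setminus\{x_\sigma\}$. Their \v Cech complex, augmented by the sections on $S_\sigma$, computes local cohomology. Its weight-$u$ part is given by~\eqref{eq:weights}, with
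\[
 o_\rho=\langle u-u_0,v_\rho\rangle-\theta_\rho\in\Z.
\]
Here $\theta_\rho=0$ on an unmarked ray. For $u=u_0$, we obtain the complex~\eqref{eq:rows}, since exterior powers commute with intersections of subspaces. This proves (1).

For (2), consider the three types of rays. On a marked ray with $\theta_\rho<1$, integrality shows that $o_\rho\geq0$ exactly when $\langle u-u_0,v_\rho\rangle\geq0$. If $\theta_\rho=1$, the condition is $\langle u-u_0,v_\rho\rangle>0$. On an unmarked ray, $o_\rho=\langle u-u_0,v_\rho\rangle$. Hence the weight-$u$ complex depends only on the signs of the numbers $\langle u-u_0,v_\rho\rangle$.

For every positive integer $s\equiv1\pmod m$, the point $u_0+s(u-u_0)$ belongs to $N_\sigma^\vee$ and has the same signs. If $u\ne u_0$, these points are distinct. Nonzero cohomology in weight $u$ would thus force infinite dimension.
\end{proof}

\begin{proposition}\label{prop:defect}
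The defect is $\delta=\max\{c:\cE^c(M)\ne0\}$.
\end{proposition}

\begin{proof}
Write $\gamma$ for the right side. The sheaves $\cE^c$ commute with \'etale pullback. By Lemma~\ref{lem:invariant}, we may compute them on toric models, where their supports are closed and invariant. On $U_\sigma=S_\sigma\times O(\sigma)$, the sheaf $\Omega^i(M)$ is a sum of pullbacks of the sheaves $\Omega^{i-a}_{S_\sigma}(M)$, with multiplicities $\binom{n-\dim\sigma}{a}$. If $\pi$ is the projection to the slice, then
\begin{equation}\label{eq:product}
 \cE^c_{U_\sigma}\simeq\bigoplus_{a\geq0}\bigl(\pi^*\cE^{c+a}_{S_\sigma}\bigr)^{\oplus\binom{n-\dim\sigma}{a}}.
\end{equation}

Suppose that $\Delta$ is Cartier at $x$ and that $H^q(R^\bullet_{\sigma,i})\ne0$ in a chart at $x$. Near $x$, the divisor $M$ is linearly equivalent to $-\Theta$, so we may take $u_0=0$. Lemma~\ref{lem:weight}(1) and local duality give $\sExt^{d-q}(\Omega^i_{S_\sigma}(M),\omega_{S_\sigma})\ne0$ at $x_\sigma$, where $d=\dim\sigma$. By~\eqref{eq:product}, $d-q-i\leq\gamma$. Hence $\delta\leq\gamma$.

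Conversely, take a chart as in Lemma~\ref{lem:invariant} at a point of the support of $\cE^\gamma$. On its toric model, $\cE^c=0$ for $c>\gamma$, since every nonempty closed invariant set contains the closed orbit. Choose a minimal face $\sigma$ whose orbit lies in the support of $\cE^\gamma$, and put $d=\dim\sigma$. By~\eqref{eq:product}, the sheaf $\cE^\gamma_{S_\sigma}$ is nonzero and is supported at $x_\sigma$. For some $i$, the group $H^{d-i-\gamma}_{x_\sigma}(\Omega^i_{S_\sigma}(M))$ is therefore nonzero and finite-dimensional.

Lemma~\ref{lem:weight} shows that $u_0$ is integral on $N_\sigma$ and that $H^{d-i-\gamma}(R^\bullet_{\sigma,i})\ne0$. Choose a point of $V$ above $O(\sigma)$. At its image in $X$, the divisor $\Delta$ is Cartier and $U_\sigma$ gives a toric chart. Thus $\delta\geq\gamma$.
\end{proof}

In particular, $\delta$ is unchanged when a Cartier divisor is added to $M$. If $n\geq2$, reflexive sheaves have depth at least two at closed points, so $\delta\leq n-2$.

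\section{Kawamata--Viehweg vanishing}\label{sec:vanishing}

We keep the hypotheses of Theorem~\ref{thm:vanishing}, with $M=L-B$ and $\Delta=M+\Theta$. Let $m$ be the Cartier index of $\Delta$.

Suppose that $-\Delta$ is ample, and let $\cF$ be coherent. For all sufficiently large multiples $a$ of $m$, Serre duality and Serre vanishing give
\begin{equation}\label{eq:serre}
 H^q\bigl(X,\cF\otimes\cO_X(a\Delta)\bigr)^\vee\simeq H^0\bigl(X,\sExt^{n-q}(\cF,\omega_X)\otimes\cO_X(-a\Delta)\bigr).
\end{equation}
If this $\sExt$ sheaf is supported on a finite set $Z$, compatibility with local duality shows that
\begin{equation}\label{eq:support}
 H^q_Z\bigl(X,\cF\otimes\cO_X(a\Delta)\bigr)\longrightarrow H^q\bigl(X,\cF\otimes\cO_X(a\Delta)\bigr)
\end{equation}
is an isomorphism. We use Frobenius to descend from large $a$ to $a=0$. The following statement contains both the negative vanishing and the dimension formula.

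\begin{proposition}\label{prop:length}
Assume that $-\Delta$ is ample and that $m$ is invertible in $k$. Suppose that $\cE^c(M)$ has finite length for all $c>\gamma$. For $i+q<n-\gamma$, we have
\[
 \dim H^q(X,\Omega^i(M))=\length\sExt^{n-q}\bigl(\Omega^i(M),\omega_X\bigr).
\]
\end{proposition}

\subsection{Positive characteristic}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:vanishing}(1)} for $p>0$]
Write $p^e-1=am+b$ with $0\leq b<m$. The last term of~\eqref{eq:chain} is $M+\lfloor b\Delta\rfloor+a(m\Delta)$. There are only finitely many sheaves $\Omega^i(M+\lfloor b\Delta\rfloor)$, and $m\Delta$ is an ample Cartier divisor. For large $e$, Serre vanishing gives $H^q(X,\Omega^i(M_e))=0$ for all $q>0$. Hence $h^r(M)\leq h^r(M_e)=0$ for $r>n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length} for $p>0$]
Let $Z$ be the union of the supports of the sheaves $\cE^c(M)$ with $c>\gamma$. It is finite, possibly empty. Choose a large $e$ with $p^e\equiv1\pmod m$. The last term of~\eqref{eq:chain} is then $M_e=M+(p^e-1)\Delta$, which differs from $M$ by a Cartier divisor.

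For $r<n-\gamma$, local duality gives $h^r_Z(M)=h^r_Z(M_e)=\length\cE^{n-r}(M)<\infty$. All the inequalities~\eqref{eq:monotone} along the chain are therefore equalities. Thus, for $1\leq s\leq e$, the spectral sequence
\begin{equation}\label{eq:local-ss}
 E_1^{i,q}=H^q_Z(X,\Omega^i(M_s))\Longrightarrow\mathbb H^{i+q}_Z(X,\Omega^\bullet(M_s))
\end{equation}
has no nonzero differential entering or leaving a total degree $r<n-\gamma$.

We claim that
\begin{equation}\label{eq:claim}
 H^q_Z(X,\Omega^i(M_s))\xrightarrow{\ \sim\ }H^q(X,\Omega^i(M_s))
 \qquad\text{for }i+q<n-\gamma\text{ and }0\leq s\leq e.
\end{equation}
For $s=e$, this is~\eqref{eq:support}. Assume it for some $s\geq1$, and map~\eqref{eq:local-ss} to the spectral sequence without supports. The map is an isomorphism on $E_1$ in total degrees below $n-\gamma$. By induction on the page, all differentials leaving these degrees vanish in the second spectral sequence as well. A differential entering one of these degrees leaves a smaller degree, so it also vanishes. Consequently,
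\[
 \mathbb H^r_Z(X,\Omega^\bullet(M_s))\longrightarrow\mathbb H^r(X,\Omega^\bullet(M_s))
\]
is an isomorphism for $r<n-\gamma$. Theorem~\ref{thm:decomposition} identifies this map with the direct sum of the maps~\eqref{eq:claim} for $M_{s-1}$. This proves the claim by descending induction. For $s=0$, local duality gives the asserted dimensions.
\end{proof}

\subsection{Characteristic zero}

We deduce Theorem~\ref{thm:vanishing}(1) and Proposition~\ref{prop:length} by reduction modulo $p$. The intermediate divisors in~\eqref{eq:chain} depend on $p$. They occur only in the proofs, so we need to spread out just the finitely many sheaves in the statements.

Choose a finitely generated $\Z$-subalgebra $A\subset k$ over which the following are defined: the projective variety $X$, the components of $D$ and $M$, the Cartier divisor $m\Delta$, a finite cover by toric charts, and the sheaves $\Omega^i(M)$ and $\omega_X$. After localizing $A$, we may assume that it is smooth over $\Z$ and that $m\cdot n!$ is invertible. By generic freeness and constructibility, we may also assume the following on every geometric fiber.
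\begin{enumerate}
\item The charts define a toroidal triple of dimension $n$, and the given ampleness of $\Delta$ or $-\Delta$ persists.
\item The chosen models of $\Omega^i(M)$ and $\omega_X$ restrict to reflexive sheaves. They agree with the corresponding sheaves of the fiber outside codimension two, and hence everywhere.
\item The groups $H^q(X,\Omega^i(M))$ retain their dimensions. The sheaves $\sExt^a(\Omega^i(M),\omega_X)$ for $0\leq a\leq n$ commute with passage to the fiber, and those of finite length retain their lengths.
\end{enumerate}
Take a closed point of $\Spec A$, and let $\kappa$ be an algebraic closure of its residue field. Its characteristic is greater than $n$ and does not divide $m$. Smoothness lifts $A\to\kappa$ to $A\to W_2(\kappa)$. Base change of the model and its charts is an equisingular lifting of the fiber. The statements already proved for that fiber give the statements over $k$.

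\subsection{The exact range}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:vanishing}(2)} and \textup{(3)}]
By Proposition~\ref{prop:defect}, $\cE^c(M)=0$ for $c>\delta$. Proposition~\ref{prop:length} with $\gamma=\delta$ gives (2).

Replacing $L$ by $L+a\Delta$ replaces $\Delta$ by $(1+a)\Delta$ and adds a Cartier divisor to $M$. The hypotheses and the defect are therefore preserved. By~\eqref{eq:serre},
\[
 h^{n-\delta}(M+a\Delta)=\dim H^0\bigl(X,\cE^\delta(M)\otimes\cO_X(-a\Delta)\bigr)
\]
for large $a$. This is positive, since $\cE^\delta(M)\ne0$ and $-\Delta$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The sheaves $\Omega^i(M)$ are locally free off $Z$. Thus Proposition~\ref{prop:length} applies with $\gamma=0$. By local duality, the required dimension is $\sum_{x\in Z}\dim H^q_x(\Omega^i(M))$, and each summand is finite.

Since $Z$ is finite, the cone $\sigma_x$ has dimension $n$. Apply Lemma~\ref{lem:invariant} to its chart. The divisor $\Delta$ is Cartier at $x$ exactly when $u_0$ is integral. By Lemma~\ref{lem:weight}, the summand at $x$ is $\dim H^q(R^\bullet_{\sigma_x,i})$ in that case, and is zero otherwise.
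\end{proof}

\begin{corollary}\label{cor:perverse}
Let $k=\C$, let $-\Delta$ be ample, and suppose that all boundary coefficients lie in $(0,1)$. Then $\delta$ is the least integer such that $\C_{U_L}[n]\in{}^{\mathfrak p}D^{\geq-\delta}(U_L)$. In particular, $\C_{U_L}[n]$ is perverse if and only if
\[
 H^q\bigl(X,\Omega^i_{(X,!B,*C)}(L+a\Delta)\bigr)=0
\]
for all $i+q<n$ and all nonnegative multiples $a$ of $m$.
\end{corollary}

\begin{proof}
The divisor $\Delta$ is nonintegral along every component of $D$, so its Cartier locus is $U_L$. On a chart of $U_L$, the degree-$r$ costalk of the constant sheaf at the vertex of the slice is $\bigoplus_{a+i=r}H^a(R^\bullet_{\sigma,i})$ by~\cite[proof of Proposition~6.8]{Wei24}. The bound ${}^{\mathfrak p}D^{\geq-\gamma}$ means that this costalk vanishes for $r<\dim\sigma-\gamma$ on every slice. This proves the first assertion. The shifted constant sheaf always lies in ${}^{\mathfrak p}D^{\leq0}$, so the second follows from Theorem~\ref{thm:vanishing}(2) and (3).
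\end{proof}

\begin{example}\label{ex:endpoint}
Let $X\subset\mathbb P^4_\C$ be the quadric cone $xy=zw$. Put $C=0$, and let $B$ be the union of the planes $x=z=0$ and $y=w=0$. They meet only at the vertex, so the normalization sequence gives $H^1(B,\cO_B(-1))\simeq\C$. Since $\cO_X(-1)$ has no cohomology,
\[
 H^2\bigl(X,\cO_X(-B)\otimes\cO_X(-1)\bigr)\simeq\C.
\]
Take $L$ to be the negative of a hyperplane section, and take $\mathbf b=0$. Then $U_L=X\setminus B$ is smooth, but vanishing fails in total degree $2<3$. Theorem~\ref{thm:vanishing} and the bound $\delta\leq n-2$ give $\delta=1$. Thus at an endpoint of $[0,1]$, points of the boundary can contribute to the defect.
\end{example}

\begin{example}\label{ex:prime}
Let $X=\mathbb P(1,\ldots,1,l)$ have dimension $n\geq4$, with $l>1$. Put $D=0$, and let $-L$ be an ample Cartier divisor. Over $\C$, the variety $X$ is a rational homology manifold, so $\delta=0$ by Corollary~\ref{cor:perverse}.

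Now suppose that $p>n$ divides $l$. The triple is admissible, because it is toric. On the affine chart of the singular point $x$, the residues along the invariant divisors give an exact sequence
\[
 0\longrightarrow\Omega^1(0)\longrightarrow N_k^\vee\otimes\cO\longrightarrow\bigoplus_\rho\cO_{D_\rho}\longrightarrow\mathcal Q\longrightarrow0,
\]
where $\mathcal Q$ is supported at $x$. The sum of the $n$ primitive ray generators is divisible by $l$. The weight-zero map $N_k^\vee\to k^n$ is therefore not surjective, and $\mathcal Q\ne0$. The two middle terms have depths $n$ and $n-1$, so $H^2_x(\Omega^1(0))\simeq\mathcal Q$.

Proposition~\ref{prop:defect} gives $\delta\geq n-3$. By~\eqref{eq:serre}, $H^2(X,\Omega^1(aL))\ne0$ for all large $a$. Hence negative vanishing already fails in total degree three, although it holds in every total degree below $n$ for the same fan over $\C$.
\end{example}

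\end{document}
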